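\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{{\mathbb F}_p}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Frobenius splitting and ordinarity: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of four theorems of Joshi and Rajan: a) the
Witt vector cohomology of a proper Frobenius split variety is finitely
generated; b) in every positive characteristic, smooth projective
Frobenius split varieties can fail to be ordinary from dimension three
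on, and to be Hodge-Witt from dimension four on; c) a Kummer $K3$
surface is ordinary exactly when its abelian surface is; d) after a
finite extension of the ground field, a $K3$ surface over a number
field has ordinary reduction at a set of primes of density one. In b),
a \v Cech computation on two charts replaces the blow-up formula for
Hodge-Witt cohomology. In d), a parity lemma on lattices replaces the
semi-simplicity of Frobenius and the study of $\ell$-adic monodromy.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety over a perfect field $k$ of
characteristic $p>0$, there are two standard ways of asking that
Frobenius be non-degenerate. One is ordinarity in the sense of
Bloch-Kato \cite{BK}, and the other is the Frobenius splitting of
Mehta-Ramanathan \cite{MR}. They agree for abelian varieties \cite{MS}.
Joshi and Rajan \cite{JR} compared them in general and obtained the
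four results listed in the abstract. According to \cite{Joshi}, the
counterexamples are the main result of that work, and the theorem on
$K3$ surfaces was left out of its printed version. We prove all four,
and use no statement from \cite{JR}.

The finiteness of $H^i(X,W\O_X)$ is deduced in \cite{JR} from the
higher Cartier operators and a criterion in \cite{Ill}. A shorter
argument of Nakkajima, presented in \cite[Theorem 2.7]{Yob}, combines
an induction on the length of the Witt vectors with Serre's finiteness
criterion \cite[\S5]{Serre}. We need neither the induction nor the
criterion, since generators can be written down directly (see
Theorem~\ref{finiteness}). The successive approximation involved is
familiar from the theory of Cartier modules.

The counterexamples (see Theorem~\ref{examples}) are blow-ups of
projective space along a smooth hypersurface in a hyperplane. This
construction is due to Joshi and Rajan, and what we simplify is the
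proof that it works. Their proof quotes the splitting criterion of
\cite{LMP}, the blow-up formula from Gros's memoir on Gysin maps and
cycle classes \cite{Gros}, and Toki's results on Fermat varieties. The
account in \cite[\S3]{Yob} uses a supersingular quartic as center and
refers to Joshi and Rajan for the rest. Our observation is that a
single surjection, onto the top Witt vector cohomology of the center,
is enough. It is obtained by taking the coefficient of $\dlog t$ on the
overlap of the two standard charts of the blow-up. For the center we
use a unirational surface of Shioda \cite{Shioda}, whose Witt vector
cohomology can be handled by one substitution. No Gysin maps, de
Rham-Witt duality or slopes are needed. The criterion for arbitrary
centers, through which \cite{JR} reaches the examples, is bypassed and
is not reproved here.

For Kummer surfaces (see Theorem~\ref{kummer}) we pull back a $2$-form
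along an \'etale map. This is a small modification of the argument in
\cite{JR}, and it avoids duality on the singular quotient.

The last section concerns reduction of $K3$ surfaces and abelian
varieties over number fields. An argument of Katz and Ogus \cite{Ogus},
which we keep, reduces the problem to excluding primes at which every
eigenvalue of Frobenius on $H^2$ equals $p$. The earlier proofs use
their heaviest tools at this point. Joshi and Rajan use Mazur's
divisibility theorem and the semi-simplicity of the crystalline
Frobenius, which comes from the Kuga-Satake construction. (They remark,
without details, that semi-simplicity is not essential.) Bogomolov and
Zarhin \cite{BZ} use $\ell$-adic semi-simplicity, the Tate conjecture
for $K3$ surfaces over number fields, and Serre's Chebotarev theorem
for $\ell$-adic Lie groups. The recent refinement \cite{CL} uses the
Mumford-Tate conjecture for $K3$ surfaces.

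We argue by parity. If the crystalline Frobenius is $p$ times a
unipotent isometry, then its rank modulo $p$ is even, whereas for a
$K3$ surface this rank is one. The parity lemma is a special case of a
result of Elsenhans and Jahnel \cite[Corollary 2.7]{EJ}, and we prove
it in a few lines. Beyond the basic properties of \'etale and
crystalline cohomology, the theorem (Theorem~\ref{density}) then rests
only on the Weil conjectures and the Katz-Messing comparison.

\section{Preliminaries}

\subsection{Ordinary and Hodge-Witt varieties}
Throughout, $k$ is perfect of characteristic $p>0$, $W=W(k)$, and $F$
denotes the absolute Frobenius. Varieties are geometrically integral.
For $X$ smooth and projective, write $B^j_X\subset Z^j_X\subset
\Omega^j_X$ for the sheaves of exact and closed forms. One calls $X$
\emph{ordinary} if all the groups $H^i(X,B^j_X)$ vanish, and
\emph{Hodge-Witt} if all the $W$-modules
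\[ H^i(X,W\Omega^j_X)=\varprojlim_m H^i(X,W_m\Omega^j_X) \]
are finitely generated. The terms of this system have finite length;
for $j=0$ this holds for any proper $X$. Inverse limits are exact on
systems of modules of finite length.

\subsection{The Cartier operator and $F$-split varieties}
On a smooth variety the Cartier operator $C:Z^j_X\to\Omega^j_X$ is
surjective with kernel $B^j_X$, also on sections over affine open sets.
It satisfies $C(g^p\eta)=gC(\eta)$, fixes products of logarithmic
differentials, and commutes with \'etale pull-back
\cite[Chapter 0, \S2]{Ill}. In top degree it is the trace map for $F$.

A variety is \emph{$F$-split} if $\O_X\to F_*\O_X$ has an $\O_X$-linear
retraction. In that case $F$ is injective on every $H^i(X,\O_X)$. The
following is a form of the criterion of \cite{MR}.

\begin{lemma}\label{split}
Let $X$ be a smooth variety, and $\omega$ a non-zero rational form of
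top degree with $\operatorname{div}\omega\leq0$. If $C\omega=c\,\omega$
with $c\in k^\times$, then $X$ is $F$-split.
\end{lemma}

\begin{proof}
Put $\tau(g)=C(g\omega)/(c\,\omega)$. Then $\tau(1)=1$ and
$\tau(h^pg)=h\tau(g)$. Locally $\omega=\eta/s$, with $\eta$ a generator
of the canonical bundle and $s$ regular. Hence
$\tau(g)=C(gs^{p-1}\eta)/(c\,\eta)$ is regular when $g$ is.
\end{proof}

\subsection{Surfaces with trivial canonical bundle}
We recall a standard equivalence, with its proof.

\begin{lemma}\label{surfaces}
For a $K3$ surface or an abelian surface $X$ over $k$, the following
are equivalent: {\rm(1)} $X$ is ordinary; {\rm(2)} $F\neq0$ on
$H^2(X,\O_X)$; {\rm(3)} $C\neq0$ on $H^0(X,\Omega^2_X)$; {\rm(4)} $X$
is $F$-split.
\end{lemma}

\begin{proof}
By Serre duality, $C$ on $H^{2-i}(X,\Omega^2_X)$ is the transpose of
$F$ on $H^i(X,\O_X)$. This gives (2)$\Leftrightarrow$(3). Together with
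the exact sequences
\[ 0\to\O_X\to F_*\O_X\to B^1_X\to0,\qquad
0\to B^2_X\to F_*\Omega^2_X\xrightarrow{C}\Omega^2_X\to0, \]
it shows that $X$ is ordinary exactly when $F$ is bijective on every
$H^i(X,\O_X)$. Now $H^2(X,\O_X)$ is a line, and either $H^1(X,\O_X)=0$
or $H^2(X,\O_X)=\bigwedge^2H^1(X,\O_X)$. So (1)$\Leftrightarrow$(2).
Finally (3)$\Rightarrow$(4) by Lemma~\ref{split}, and
(4)$\Rightarrow$(2) was noted above.
\end{proof}

\section{Witt vector cohomology of $F$-split varieties}

\subsection{Finite generation}
The finiteness theorem holds one degree at a time, and without
smoothness.

\begin{theorem}\label{finiteness}
Let $X$ be proper over $k$. If $F$ is injective on $H^i(X,\O_X)$, then
the $W$-module $H^i(X,W\O_X)$ is generated by at most
$\dim_kH^i(X,\O_X)$ elements. If $X$ is $F$-split, this holds for all
$i$.
\end{theorem}

\begin{proof}
Put $M=H^i(X,W\O_X)$. It carries the operators $F$ and $V$, with
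$FV=VF=p$. The exact sequences
\begin{equation}\label{wittseq}
0\to W_m\O_X\xrightarrow{V}W_{m+1}\O_X\to\O_X\to0
\end{equation}
identify $M/VM$ with an $F$-stable subspace of $H^i(X,\O_X)$. So $F$ is
injective on $M/VM$, and hence bijective, as $k$ is perfect.

Let $x_1,\dots,x_r\in M$ lift a basis of $M/VM$. For every $m$ the
elements $F^mx_j$ span $M/VM$, and therefore the elements
\[ V^mF^mx_j=p^mx_j \]
span $V^mM/V^{m+1}M$. Given $x\in M$, we can thus choose successively
$c_{\nu j}\in W$ such that
$x-\sum_j\sum_{\nu<m}c_{\nu j}p^\nu x_j\in V^mM$ for all $m$. Put
$c_j=\sum_\nu c_{\nu j}p^\nu\in W$. Since $p^mM\subset V^mM$, the
element $x-\sum c_jx_j$ lies in every $V^mM$. It therefore vanishes in
every $H^i(X,W_m\O_X)$, and is zero.
\end{proof}

\section{Examples}

\subsection{Mehta's questions}
In this section $k$ is algebraically closed. Mehta asked whether a
smooth projective $F$-split variety must be ordinary, or at least
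Hodge-Witt.

\begin{theorem}\label{examples}
There is a smooth projective $F$-split threefold over $k$ which is not
ordinary. In every dimension at least four, there is a smooth
projective $F$-split variety over $k$ which is neither ordinary nor
Hodge-Witt.
\end{theorem}

We use the following basic facts about smooth varieties, from
\cite{Ill}.
\begin{enumerate}
\item[(W1)] The sheaf $W_m\Omega^1$ is functorial and quasi-coherent
over $W_m\O$, and $W_1\Omega^1=\Omega^1$. On an affine open set, the
restriction $W_{m+1}\Omega^1\to W_m\Omega^1$ is surjective with kernel
$V^m\Omega^1+dV^m\O$ \cite[I.1.13, I.3.2]{Ill}.
\item[(W2)] For a unit $t$, the form $\dlog t=d[t]/[t]$ satisfies
$V(a\dlog t)=V(a)\dlog t$.
\item[(W3)] The $W_m(k)$-module $H^1(\P^1,W_m\Omega^1)$ is free on the
\v Cech class of $\dlog t$, where $t$ is the coordinate. (This module
is $H^2_{\rm cris}(\P^1/W_m(k))$, by \cite[II.1.4]{Ill}.)
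\end{enumerate}

\subsection{A residue on the blow-up}
Let $Y\subset\P=\P^n$ be a smooth closed subvariety of codimension two,
where $n\geq3$, and let $\pi:X\to\P$ be the blow-up along $Y$.

Let $U=\Spec R$ be an affine open set of $\P$ on which the ideal of $Y$
has two non-zero generators $x,y$, and put $t=x/y$. Then $\pi^{-1}U$ is
the union of the two charts $\Spec R[t]$ and $\Spec R[t^{-1}]$, with
overlap $U'=\Spec R[t,t^{-1}]$. Call a section over $U'$ \emph{trivial}
if it is a sum of two sections, one from each chart. For
$W_m\Omega^1_X$, and for $Z^1_X$ (which is coherent via $F$), this cover
computes the cohomology of $\pi^{-1}U$. So $H^1$ is the group of
sections over $U'$ modulo trivial ones, and $R^j\pi_*=0$ for $j\geq2$.

\begin{lemma}\label{cech}\leavevmode
\begin{enumerate}
\item Modulo trivial sections, every section of $W_m\Omega^1_X$ over
$U'$ has the form $a\dlog t$ with $a\in W_m(R)$.
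\item If $a\dlog t$ is trivial, then $a$ restricts to zero on $Y\cap U$.
\item For a closed $1$-form (with $m=1$), one can take $a$ to be a
$p$-th power.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every function on $U'$ is trivial. Every $1$-form is a sum of terms
$t^j\alpha$ and $at^j\dlog t$, with $j\in\Z$, $\alpha\in\Omega^1_R$ and
$a\in R$. All of these are trivial, except possibly the terms
$a\dlog t$. This settles $m=1$.

Now take a section of $W_{m+1}\Omega^1_X$. By induction and (W1), after
subtracting a section of the required shape we may assume that it is
$V^m\beta+dV^mg$. Here $g$ is trivial, and $\beta$ is $a\dlog t$ plus a
trivial form. By (W2), the section is $V^m(a)\dlog t$ plus a trivial
one.

(2) The fiber of $\pi$ over a closed point $z\in Y\cap U$ is a
projective line with coordinate $t$. Restricting to it and using (W3),
we get $a(z)=0$ in $W_m(k)$. So all the components of $a$ vanish on
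$Y\cap U$.

(3) Let $\beta$ be closed. By (1) and the surjectivity of $C$, we can
write $C\beta=a\dlog t+C\beta_0+C\beta_1$, with $\beta_0,\beta_1$ closed
forms on the two charts. Then $\beta-a^p\dlog t-\beta_0-\beta_1$ is
killed by $C$. It is therefore exact, and hence trivial.
\end{proof}

The classes of the forms $\dlog t$ are the restrictions of one class
$\xi\in H^1(X,W_m\Omega^1_X)$, the image under $\dlog$ of the line
bundle $\mathcal I_Y\O_X$. By (1) and (2), the rule $a\xi\mapsto a|_Y$
therefore defines $W$-linear surjections of sheaves
\[ \rho:R^1\pi_*W_m\Omega^1_X\to W_m\O_Y, \]
which are compatible as $m$ varies.

\begin{proposition}\label{descent}
If $X$ is Hodge-Witt, then $H^{n-2}(Y,W\O_Y)$ is finitely generated. If
$X$ is ordinary, then $F$ is surjective on $H^{n-2}(Y,\O_Y)$.
\end{proposition}

\begin{proof}
Put $G=W_m\Omega^1_X$. We claim that both of the maps
\begin{equation}\label{onto}
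H^{n-1}(X,G)\to H^{n-2}(\P,R^1\pi_*G)\xrightarrow{\rho}
H^{n-2}(Y,W_m\O_Y)
\end{equation}
are surjective. The second is, because both sheaves are supported on
$Y$, which has dimension $n-2$. By the Leray spectral sequence, the
cokernel of the first embeds in $H^n(\P,\pi_*G)$. This group is a
quotient of $H^n(\P,W_m\Omega^1_\P)$, since
$W_m\Omega^1_\P\to\pi_*G$ has cokernel supported on $Y$ and
$H^n(\P,-)$ is right exact. Finally $H^n(\P,W_m\Omega^1_\P)=0$, by (W1)
and induction from $H^n(\P,\O)=H^n(\P,\Omega^1)=0$. This proves the
claim.

In the limit, $H^{n-2}(Y,W\O_Y)$ is a quotient of
$H^{n-1}(X,W\Omega^1_X)$, which gives the first assertion. If $X$ is
ordinary, then $H^{n-1}(X,B^2_X)=0$. So $H^{n-1}(X,Z^1_X)$ maps onto
$H^{n-1}(X,\Omega^1_X)$, and by \eqref{onto} onto $H^{n-2}(Y,\O_Y)$. But
$R^1\pi_*Z^1_X\to\O_Y$ factors through the injection $F:\O_Y\to\O_Y$,
by Lemma~\ref{cech}(3). This gives the second assertion.
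\end{proof}

\subsection{The centers}
Put $q=p^2$, and let $S\subset\P^3$ be the surface
\[ x^qy+xy^q+z^qw+zw^q=0. \]
The partial derivatives are $y^q,x^q,w^q,z^q$, so $S$ is smooth. It is
the Fermat surface of degree $q+1$ in other coordinates, and its
unirationality is due to Shioda \cite{Shioda}.

\begin{lemma}\label{center}
The module $H^2(S,W\O_S)$ is not finitely generated, and $F$ is not
surjective on $H^2(S,\O_S)$.
\end{lemma}

\begin{proof}
Set $y=1$, adjoin $s=w^{1/q}$ to the function field $k(S)$, and put
$v=x+sz$. The equation becomes
\[ v^q+v=(s-s^{q^2})z. \]
Hence $k(S)\subset k(s,v)$, and so
$k(S)^q\subset k(s^q,v^q)\subset k(S)$. Thus $F^2:S\to S$ factors
rationally through $\P^2$. Eliminating indeterminacies, we obtain
iterated point blow-ups $Z\to\P^2$ and $\epsilon:S'\to S$ such that
$F^2\circ\epsilon$ factors through $Z$. Blowing up a point does not
change the cohomology of $\O$, nor, by \eqref{wittseq}, that of
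$W_m\O$. So $H^2(Z,W_m\O_Z)=0$ and $\epsilon^*$ is injective. It follows
that $F^2=0$ on $H^2(S,W_m\O_S)$ for all $m$. In particular
$p^2=V^2F^2$ kills $H^2(S,W\O_S)$.

On the other hand $H^1(S,\O_S)=0$, and $h=\dim H^2(S,\O_S)$ is positive
because $\deg S\geq4$. The second assertion follows. By
\eqref{wittseq}, the module $H^2(S,W_m\O_S)$ has length $mh$, and it is
a quotient of $H^2(S,W\O_S)$ since $\dim S=2$. So $H^2(S,W\O_S)$ has
infinite length. Being killed by $p^2$, it is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Let $H_0,\dots,H_n$ be the coordinate hyperplanes of $\P^n$. Take
$Y\subset H_0$ to be a supersingular plane cubic if $n=3$, and the
surface $S$ if $n=4$. In the first case $F=0$ on the line
$H^1(Y,\O_Y)$. By Proposition~\ref{descent} and Lemma~\ref{center}, the
blow-up $X$ is not ordinary in either case, and is not Hodge-Witt when
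$n=4$.

The form $\omega=\dlog(x_1/x_0)\wedge\dots\wedge\dlog(x_n/x_0)$ is fixed
by $C$. Its divisor on $X$ is $E-\sum\pi^*H_i$, where $E$ is the
exceptional divisor. As $Y\subset H_0$, we have $E\leq\pi^*H_0$. So $X$
is $F$-split by Lemma~\ref{split}.

In dimension $4+r$, take the product of the fourfold $X$ with $\P^r$. It
is $F$-split by the same lemma, applied to the product of the two
logarithmic forms. The projection to $X$ has a section, so the groups
$H^i(X,B^j_X)$ and $H^i(X,W\Omega^j_X)$ are direct summands of the
corresponding groups of the product.
\end{proof}

\section{Kummer surfaces}

\subsection{Comparison of $2$-forms}
Let $A$ be an abelian surface over a perfect field $k$, and let $X$ be
the minimal resolution of $A/\{\pm1\}$. Assume that $X$ is a $K3$
surface, as is always the case for odd $p$.

\begin{theorem}\label{kummer}
The surface $X$ is ordinary (resp.\ $F$-split) if and only if $A$ is.
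\end{theorem}

\begin{proof}
The quotient map gives an \'etale morphism $f:A\setminus A[2]\to X$.
Let $\eta$ generate $H^0(X,\Omega^2_X)$. The non-zero form $f^*\eta$
extends across the finite set $A[2]$, and so generates
$H^0(A,\Omega^2_A)$. Since $Cf^*\eta=f^*C\eta$, condition (3) of
Lemma~\ref{surfaces} holds for $A$ exactly when it holds for $X$.
\end{proof}

\section{Primes of ordinary reduction}

Let $X$ be a $K3$ surface, or an abelian variety of dimension
$g\geq2$, over a number field $K$. At all but finitely many primes its
reduction is again a variety of the same kind. Primes of degree one
have density one in any number field, so we need only consider
reductions $X_0$ defined over a prime field $\Fp$. We first list the
facts that we use about these.

\subsection{Weil conjectures}\label{weil}
For $\ell\neq p$, the characteristic polynomial of the geometric
Frobenius on $H^i(X_0\otimes\overline{\mathbb F}_p,\Q_\ell)$ has integer
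coefficients, and its complex roots have absolute value $p^{i/2}$
\cite{Weil}. We write $a(X_0)\in\Z$ for the trace on $H^2$. For an
abelian variety $H^2=\bigwedge^2H^1$, and the $p$-rank is the number of
eigenvalues on $H^1$ which are units in $\overline{\Q}_p$.

\subsection{Crystalline cohomology}\label{crys}
Let $X_0$ be a $K3$ surface over $\Fp$. Its Hodge to de Rham spectral
sequence degenerates, and its crystalline cohomology is torsion free
\cite[\S1]{Del}. (For almost all reductions of $X$, which is all we
need, this also follows from characteristic zero by generic freeness.)
So $H=H^2_{\rm cris}(X_0/\Z_p)$ is free, and $H/pH=H^2_{\rm dR}(X_0)$.
The crystalline Frobenius $\phi$ is $\Z_p$-linear. Poincar\'e duality
\cite{Ber} gives a perfect symmetric pairing on $H$ with
$\langle\phi x,\phi y\rangle=p^2\langle x,y\rangle$. By \cite{KM}, the
characteristic polynomial of $\phi$ is the one in \ref{weil} for $i=2$.

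\begin{lemma}\label{rankone}
The reduction of $\phi$ modulo $p$ has rank one. If $X_0$ is not
ordinary, then $p$ divides $a(X_0)$.
\end{lemma}

\begin{proof}
Frobenius kills forms of positive degree. Its action on the de Rham
complex is therefore the projection $r:\Omega^\bullet\to\O$, followed
by the map $s:\O\to\Omega^\bullet$ given by $g\mapsto g^p$. On
cohomology we get
\[ H^2_{\rm dR}(X_0)\xrightarrow{r}H^2(X_0,\O)\xrightarrow{s}
H^2_{\rm dR}(X_0). \]
These are edge maps of the Hodge and the conjugate spectral sequences.
The former degenerates, and hence so does the latter, by the Cartier
isomorphism and a count of dimensions. So $r$ is surjective and $s$ is
injective, and $sr$ has rank one. Moreover
$a(X_0)\equiv\Tr(sr)=\Tr(rs)$ modulo $p$. The map $rs$ is $F$ on
$H^2(X_0,\O)$, which is zero when $X_0$ is not ordinary, by
Lemma~\ref{surfaces}.
\end{proof}

\subsection{A parity lemma}
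The next lemma is contained in \cite[Corollary 2.7]{EJ}. The proof there
also uses an alternating pairing, an idea traced in \cite{EJ} to Cassels
and Zarhin. We obtain the pairing from the Cayley transform.

\begin{lemma}\label{parity}
Let $p$ be odd, and let $H$ be a free $\Z_p$-module of finite rank with
a perfect symmetric pairing. If $u$ is a unipotent isometry of
$H[1/p]$, then the index of $M=\{x\in H: ux\in H\}$ in $H$ is a square.
\end{lemma}

\begin{proof}
The adjoint of $(1+u)^{-1}$ is $(1+u^{-1})^{-1}=1-(1+u)^{-1}$. So
$D=2(1+u)^{-1}-1$ is skew-adjoint, and $\langle Dx,y\rangle$ defines an
alternating form $H\times H\to\Q_p/\Z_p$. Its radical is
\[ N=\{x\in H:Dx\in H\}=\{x\in H:(1+u)^{-1}x\in H\}=(1+u)M. \]
The finite group $H/N$ carries a non-degenerate alternating form, so its
order is a square. Since $\det(1+u)$ is a power of $2$, and hence a
unit, the lattices $M$ and $N$ have the same index in $H$.
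\end{proof}

\subsection{The density theorem}
The $\Z_\ell$-module $T=H^2(X\otimes\overline K,\Z_\ell(1))$ is free of
rank $b$, where $b=22$ or $b=g(2g-1)$. Fix a prime $\ell>2b$, and let
$L/K$ be the finite extension cut out by the Galois action on
$T/\ell T$.

\begin{theorem}\label{density}
For all but finitely many primes $v$ of $L$ of degree one, and so for a
set of primes of $L$ of density one, the following hold:
\begin{enumerate}
\item if $X$ is a $K3$ surface, its reduction at $v$ is ordinary;
\item if $X$ is an abelian variety of dimension at least two, its
reduction at $v$ has $p$-rank at least two.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a prime with residue field $\Fp$, where $p\nmid2\ell$, at
which $X$ has good reduction $X_0$ of the same kind. Suppose that the
conclusion fails at $v$. Then $p$ divides $a=a(X_0)$. For a $K3$ surface
this is Lemma~\ref{rankone}. For an abelian variety we have
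$a=\sum_{i<j}\alpha_i\alpha_j$, where at most one of the eigenvalues
$\alpha_1,\dots,\alpha_{2g}$ on $H^1$ is a $p$-adic unit.

We now apply the argument of Katz and Ogus. By smooth proper base
change, the integer $a/p$ is the trace on $T$ of a geometric Frobenius
element at $v$. So $a/p\equiv b\pmod\ell$. Also $|a/p|\leq b$ by
\ref{weil}. As $\ell>2b$, we get $a=bp$. The $b$ eigenvalues on $H^2$
have absolute value $p$, so all of them equal $p$.

For a $K3$ surface, $u=\phi/p$ is then a unipotent isometry of
$H[1/p]$. The lattice $M=\{x\in H:\phi x\in pH\}$ has index $p$ in $H$,
by Lemma~\ref{rankone}. This contradicts Lemma~\ref{parity}.

For an abelian variety, $\alpha_i\alpha_j=p$ whenever $i\neq j$. As
$2g\geq3$, the $\alpha_i$ are all equal to the same square root of $p$.
Their sum is then irrational, which contradicts \ref{weil}.
\end{proof}

\begin{remark}
The contradiction in the $K3$ case is a cohomological counterpart of
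Artin's observation \cite{Artin} that a $K3$ surface cannot have $22$
independent divisor classes defined over $\Fp$. No algebraic cycles are
needed for it.
\end{remark}

\end{document}
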